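\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\THR}{\mathsf{THR}}
\newcommand{\MAJ}{\mathsf{MAJ}}
\newcommand{\OMB}{\mathsf{OMB}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\XOR}{\mathsf{XOR}}
\newcommand{\omb}{\mathrm{omb}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{A Short Proof That Weights at the Bottom Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chattopadhyay and Mande separated the depth-2 circuit classes $\THR\circ\MAJ$ and $\THR\circ\THR$. They proved that a decision list of Equalities on $n$ bits, which has linear size $\THR\circ\THR$ circuits, has sign rank $2^{\Omega(n^{1/4})}$.

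We give a short proof of the same bound for the same function. It does not invoke Forster's theorem, linear programming duality or random restrictions. Beyond basic linear algebra, we assume only Hall's marriage theorem and Markov's inequality for polynomials. The main new step derives the fact underlying Forster's method from Hall's theorem in a few lines.
\end{abstract}

\section{Introduction}

How much do large weights help a threshold circuit of depth two? Write $\THR$ for threshold gates with arbitrary weights, and $\MAJ$ for those whose weights are polynomially bounded integers. Goldmann, H{\aa}stad and Razborov \cite{GHR92} established that
\[
\MAJ\circ\MAJ=\MAJ\circ\THR\subsetneq\THR\circ\MAJ\subseteq\THR\circ\THR .
\]
Whether the last containment is strict was asked by Amano and Maruoka \cite{AM05} and by Hansen and Podolskii \cite{HP10}. Chattopadhyay and Mande \cite{CM17,CM22} showed that it is.

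Their function is $F_{\ell,m}=\OMB^0_\ell\circ\OR_m\circ\XOR_2$, where $\OMB^0$ is a version of ODD-MAX-BIT. Its input is a pair of strings $x=(x_1,\dots,x_\ell)$ and $y=(y_1,\dots,y_\ell)$ made of blocks $x_i,y_i\in\{-1,1\}^m$. Its output is determined by the last block on which the strings agree:
\[
F_{\ell,m}(x,y)=(-1)^{\max\{i\,:\,x_i=y_i\}},\qquad\text{where }\max\emptyset=0 .
\]
We give a new proof of their main theorem.

\begin{theorem}[Chattopadhyay and Mande \cite{CM17}]\label{thm:main}
Let $m=\lfloor\ell^{1/3}-\log\ell\rfloor$, and let $F_n=F_{\ell,m}$, a function of $n=2\ell m\sim 2\ell^{4/3}$ bits. The $\THR\circ\MAJ$ circuit size of $F_n$ is $2^{\Omega(n^{1/4})}$.
\end{theorem}

The same function is easy once large weights are allowed at the bottom, which gives the separation.

\begin{corollary}[\cite{CM17}]\label{cor:main}
$F_n$ has linear size $\THR\circ\THR$ circuits. Hence $\THR\circ\MAJ\subsetneq\THR\circ\THR$.
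\end{corollary}

\subsection{Our Techniques and Related Work}

Like \cite{CM17}, we bound the \emph{sign rank} of $F_n$. Theirs is the only earlier proof that we know of, so we first recall its steps. It starts from Razborov and Sherstov's extension \cite{RS10} of Forster's theorem \cite{Forster02}, which rests on placing vectors in radial isotropic position. This calls for a smooth distribution under which $\OMB^0\circ\OR$ has small correlation with every parity. The distribution is obtained from a linear program, by ruling out good solutions of the dual. A dual solution is approximated by an $\OR$ polynomial, the degree is lowered by a random restriction, and the result is refuted by a doubling argument that uses symmetrization and a discrete approximation lemma.

We work directly with a matrix $B$ of rank $r$ that has the signs of $F_{\ell,m}$. There are three steps.
\begin{enumerate}
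\item \emph{Choose $B$ well} (Lemma~\ref{lem:scale}). Subject to $|B_{xy}|\le1$, maximize the product of the $|B_{xy}|$. By Hall's theorem, the entries equal to $\pm1$ then contain a perfect matching. This forces the mean square of the entries to be at least $1/r$.
\item \emph{Average} (Lemma~\ref{lem:avg}). Let $p(z)$ be the mean of $B$ over the pairs that agree on the blocks selected by $z\in\{0,1\}^\ell$. The coefficients of $p$ are sums of diagonal entries of $B$ in the Fourier basis, so $p$ has small weight. Up to small errors, $p$ has the signs of ODD-MAX-BIT and $p(0)\ge1/r$.
\item \emph{Double} (Lemma~\ref{lem:double}). By Markov's inequality, the maximum of $|p|$ doubles each time we free $O(\ell^{2/3})$ further variables, unless $p(0)$ is exponentially small. Since $p$ is bounded, $r$ must be exponentially large.
\end{enumerate}

Several ideas here come from earlier work. The conclusion of the first step is due to Forster \cite{Forster02}, who obtains it from isotropic position. Scaling a matrix so that its largest entries contain a perfect matching goes back to Egerv\'ary \cite{Egervary31}, and is used in numerical linear algebra \cite{ON96}. The inequality relating rank and trace is folklore; see \cite{Alon09}. We have not seen these two facts combined to bound sign rank.

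The second step is a matrix version of the averaging argument of Krause and Pudl\'ak \cite{KP98}, which is also used in \cite{CM17}. We do not force the unselected blocks to differ, and this turns an approximation into an identity. Recently, Bun and Juvekar \cite{BJ26} bounded the sign rank of an intersection of halfspaces by averaging a sign representation directly and truncating a Taylor series. Our outline resembles theirs, although they work on the sphere and rely on Forster's method.

The doubling strategy is Beigel's \cite{Beigel94}, and is also used in \cite{BVW07,CM17}. Servedio, Tan and Thaler \cite{STT12} applied a refined Markov inequality to ODD-MAX-BIT. Our implementation bounds a sum of partial derivatives, as in the proofs that sensitivity is at most quadratic in degree \cite{NS94,Tal13}. Truncating one univariate polynomial takes the place of the random restriction in \cite{CM17}.

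\section{Preliminaries}

Logarithms are to base $2$. For a real matrix $A$, we write $\|A\|_F=(\sum_{x,y}A_{xy}^2)^{1/2}$. We identify a function $F(x,y)$ with the matrix whose rows are indexed by $x$ and whose columns are indexed by $y$.

\begin{definition}[Sign rank]
For a matrix $M$ with entries $\pm1$, $sr(M)$ is the smallest rank of a real matrix $A$ satisfying $M_{xy}A_{xy}>0$ for all $x,y$.
\end{definition}

\begin{definition}[Weight]
The weight $wt(p)$ of a real polynomial $p$ is the sum of the absolute values of its coefficients.
\end{definition}

A threshold gate outputs $\sgn(w_0+\sum_{i\ge1}w_iu_i)$ on inputs $u_i\in\{-1,1\}$. Call it \emph{$W$-bounded} if $w_1,w_2,\dots$ are integers whose absolute values sum to at most $W$. The following standard lemma connects circuit size to sign rank.

\begin{lemma}[Forster et al.~\cite{FKLMSS01}]\label{lem:ckt}
If $F(x,y)$ is computed by an arbitrary threshold gate applied to $s$ gates that are $W$-bounded, then $sr(F)\le1+s(2W+1)$.
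\end{lemma}

\begin{proof}
A bottom gate depends on $x$ only through an integer in $[-W,W]$. Its matrix therefore has at most $2W+1$ distinct rows, and rank at most $2W+1$. After a small shift of its constant term, the affine form at the top gate never vanishes. It is then a matrix with the signs of $F$ and rank at most $1+s(2W+1)$.
\end{proof}

We use the next inequality twice, once in the standard basis and once in the Fourier basis.

\begin{lemma}[Folklore]\label{lem:trace}
If a real square matrix $A$ has rank at most $r$, then $\sum_i|A_{ii}|\le\sqrt r\,\|A\|_F$.
\end{lemma}

\begin{proof}
Negating rows, we may assume that all $A_{ii}\ge0$. Let $\Pi$ be the orthogonal projection onto the column space of $A$. By Cauchy--Schwarz, $\tr(A)=\tr(\Pi A)\le\|\Pi\|_F\|A\|_F\le\sqrt r\,\|A\|_F$.
\end{proof}

The two classical theorems below are the only results we quote without proof.

\begin{theorem}[Hall \cite{Hall35}]\label{thm:hall}
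Mark some entries of an $N\times N$ matrix. Either there are $N$ marked entries in distinct rows and distinct columns, or there is a set $R$ of rows whose marked entries all lie in a set $C$ of columns with $|C|<|R|$.
\end{theorem}

\begin{theorem}[A.~A.~Markov; see {\cite[Chapter 3]{Cheney66}}]\label{thm:markov}
Every real univariate polynomial $h$ of degree at most $d$ satisfies
\[
\max_{[a,b]}|h'|\le\frac{2d^2}{b-a}\,\max_{[a,b]}|h| .
\]
\end{theorem}

\section{Hardness of approximation by low weight polynomials}

We first show that averaging a matrix of low rank produces a polynomial of low weight. For $z\in\{0,1\}^\ell$, let $\mu_z$ be the uniform distribution on the pairs $(x,y)$ such that $x_i=y_i$ whenever $z_i=1$. The blocks with $z_i=0$ are unconstrained. In particular, $\mu_0$ is uniform on all pairs.

\begin{lemma}\label{lem:avg}
Let $B$ be a real matrix of rank at most $r$, with rows and columns indexed by $(\{-1,1\}^m)^\ell$, and let $\nu=\E_{\mu_0}[B_{xy}^2]$. There is a multilinear polynomial $p$ with $wt(p)\le\sqrt{r\nu}$ such that
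\[
p(z)=\E_{\mu_z}[B_{xy}]\qquad\text{for all }z\in\{0,1\}^\ell .
\]
\end{lemma}

\begin{proof}
For $\alpha=(\alpha_1,\dots,\alpha_\ell)$ with $\alpha_i\subseteq[m]$, let $\chi_\alpha(x)=\prod_i\prod_{j\in\alpha_i}x_{i,j}$. Take the Fourier expansion
\[
B_{xy}=\sum_{\alpha,\beta}\wh B_{\alpha\beta}\,\chi_\alpha(x)\chi_\beta(y).
\]
The matrix $\wh B$ arises from $B$ by a change of basis on each side, so it has rank at most $r$. By Parseval's identity, $\|\wh B\|_F^2=\nu$.

The expectation of $\chi_\alpha(x)\chi_\beta(y)$ under $\mu_z$ is a product over the blocks. Block $i$ contributes $0$ if $\alpha_i\ne\beta_i$, contributes $1$ if $\alpha_i=\beta_i=\emptyset$, and contributes $z_i$ if $\alpha_i=\beta_i\ne\emptyset$. So we may take
\[
p(z)=\sum_\alpha\wh B_{\alpha\alpha}\prod_{i\,:\,\alpha_i\ne\emptyset}z_i .
\]
By Lemma~\ref{lem:trace}, $wt(p)\le\sum_\alpha|\wh B_{\alpha\alpha}|\le\sqrt{r\nu}$.
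\end{proof}

\subsection{Hardness of ODD-MAX-BIT}

For $z\in\{0,1\}^\ell$, put $\omb(z)=(-1)^{\max\{i\,:\,z_i=1\}}$. We now show that a polynomial of unit weight that nearly has these signs is tiny at the origin. No assumption is made on its degree.

\begin{lemma}\label{lem:double}
Let $d\ge1$ be an integer, $\eta=2^{-d}$ and $\ell\ge40d^3$. Suppose $p$ is multilinear, $wt(p)\le1$, and $\omb(z)p(z)\ge-\eta$ for all $z\in\{0,1\}^\ell$. Then $|p(0)|<2\eta$.
\end{lemma}

\begin{proof}
Split the first $40d^3$ coordinates into $d$ consecutive intervals of length $40d^2$. For $0\le j\le d$, let $a_j$ be the maximum of $|p(z)|$ over the $z\in\{0,1\}^\ell$ supported on the first $j$ intervals. Then $a_0=|p(0)|$ and $a_d\le wt(p)\le1$. We claim that
\begin{equation}\label{eq:step}
a_{j+1}\ge5a_j-6\eta\qquad\text{for }0\le j<d .
\end{equation}
The lemma follows from this. If $a_0\ge2\eta$, then \eqref{eq:step} gives $a_{j+1}\ge2a_j$ at every step, so $a_d\ge2^d\cdot2\eta=2$, a contradiction.

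To prove \eqref{eq:step}, take a point $z$ attaining $a_j$, and a sign $\sigma$ with $\sigma p(z)=a_j$. Let $K$ consist of the $20d^2$ indices $i$ in interval $j+1$ for which $(-1)^i=-\sigma$. Writing $e_i$ for the $i$th unit vector, define
\[
g(t)=\sigma\,p\Big(z+t\sum_{i\in K}e_i\Big).
\]
For $i\in K$ we have $\omb(z+e_i)=-\sigma$, and hence $\sigma p(z+e_i)\le\eta$. Since $p$ is multilinear,
\[
-g'(0)=\sum_{i\in K}\big(\sigma p(z)-\sigma p(z+e_i)\big)\ge20d^2(a_j-\eta).
\]
Multilinearity also shows that, for $t\in[0,1]$, $g(t)$ is a convex combination of values of $\sigma p$ at boolean points supported on the first $j+1$ intervals. Thus $|g|\le a_{j+1}$ on $[0,1]$.

Let $h$ be obtained from $g$ by deleting the terms of degree greater than $d$. Each monomial of $p$ becomes $0$ or a power of $t$, so $wt(g)\le1$, and therefore $|g-h|\le2^{-d}=\eta$ on $[0,1/2]$. Theorem~\ref{thm:markov} on this interval gives
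\[
20d^2(a_j-\eta)\le|g'(0)|=|h'(0)|\le4d^2(a_{j+1}+\eta),
\]
which is \eqref{eq:step}.
\end{proof}

\section{Lower bounds}

To use the two lemmas above, we need a low rank matrix with the correct signs whose entries are bounded, but not too small on average. An extremal choice provides one.

\begin{lemma}\label{lem:scale}
Let $M$ be an $N\times N$ matrix with entries $\pm1$, and let $r=sr(M)$. There is a matrix $B$ of rank at most $r$ such that
\[
0\le M_{xy}B_{xy}\le1\ \text{ for all }x,y,\qquad\text{and}\qquad\frac1{N^2}\sum_{x,y}B_{xy}^2\ge\frac1r .
\]
\end{lemma}

\begin{proof}
The matrices of rank at most $r$ that satisfy the first condition form a compact set. Choose $B$ in this set to maximize $\prod_{x,y}|B_{xy}|$. The maximum is positive, because the set contains a small multiple of any matrix witnessing $sr(M)=r$.

Mark the entries with $|B_{xy}|=1$. Suppose that the marked entries of a set $R$ of rows all lie in a set $C$ of columns with $|C|<|R|$. Multiply the rows in $R$ by $\lambda>1$, and divide the columns in $C$ by $\lambda$. This preserves the rank and the signs. Only the entries with $x\in R$ and $y\notin C$ grow in absolute value, and none of them is marked. So the matrix stays in our set when $\lambda$ is close to $1$. But the product has been multiplied by $\lambda^{N(|R|-|C|)}>1$, contradicting maximality.

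By Theorem~\ref{thm:hall}, we can therefore permute the columns of $B$ so that every diagonal entry is $\pm1$. Lemma~\ref{lem:trace} now gives $N\le\sqrt r\,\|B\|_F$, which is the second condition.
\end{proof}

We can now bound the sign rank.

\begin{theorem}\label{thm:sr}
Let $d,\ell,m$ be positive integers with $\ell\ge40d^3$ and $m\ge d+\log\ell$. Then
\[
sr(F_{\ell,m})>2^{d-2}.
\]
\end{theorem}

\begin{proof}
Write $F=F_{\ell,m}$, $r=sr(F)$ and $\eta=2^{-d}$. Take $B$ from Lemma~\ref{lem:scale} with $M=F$, and then $p$ and $\nu$ from Lemma~\ref{lem:avg}. We have $r\nu\ge1$, so $wt(p)\le\sqrt{r\nu}\le r\nu$.

Under $\mu_z$, the probability that $x_i=y_i$ for some $i$ with $z_i=0$ is at most $\ell2^{-m}\le\eta$. Outside this event, $F(x,y)=\omb(z)$, and so $\omb(z)B_{xy}\ge0$. As $|B_{xy}|\le1$ everywhere,
\[
\omb(z)p(z)\ge-\eta\qquad\text{for all }z\in\{0,1\}^\ell .
\]
Now take $z=0$. Outside the same event we have $0\le B_{xy}\le1$, so $B_{xy}\ge B_{xy}^2$. Inside it, $B_{xy}\ge B_{xy}^2-2$. Hence
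\[
p(0)\ge\nu-2\eta .
\]
Since $r\nu\ge1$, the polynomial $p/(r\nu)$ satisfies the hypotheses of Lemma~\ref{lem:double}. We conclude that
\[
2\eta>\frac{p(0)}{r\nu}\ge\frac{\nu-2\eta}{r\nu}\ge\frac1r-2\eta ,
\]
that is, $r>1/(4\eta)=2^{d-2}$.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=\lfloor\ell^{1/3}/4\rfloor$. Then $40d^3\le\ell$, and $m\ge d+\log\ell$ for all large $\ell$. Suppose that $F_n$ is a threshold of $s$ gates that are $W$-bounded. By Lemma~\ref{lem:ckt} and Theorem~\ref{thm:sr},\footnote{For comparison, the argument of \cite{CM17} gives sign rank $\Omega(2^{\ell^{1/3}/81})$. Theorem 4.2 of that preprint displays a larger constant in the exponent, but the factor $1/81$ is dropped in the last step of its proof. The statement of Theorem~\ref{thm:main} is unaffected.}
\[
1+s(2W+1)\ge sr(F_n)>2^{\ell^{1/3}/4-3}.
\]
Thus $sW=2^{\Omega(n^{1/4})}$. For $\MAJ$ gates we have $W=n^{O(1)}$, and so $s=2^{\Omega(n^{1/4})}$. If weights are instead realized by repeated wires that count towards the size, then the size is at least $\max(s,W)$, and the same bound follows.
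\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $[\,\cdot\,]$ denote the $0/1$ value of a condition. Then
\begin{equation}\label{eq:upper}
F_{\ell,m}(x,y)=\sgn\Big(1+\sum_{i=1}^\ell(-2)^i\,[x_i=y_i]\Big),
\end{equation}
because the last nonzero term outweighs all the earlier ones together. Reading blocks as binary integers, we have $[x_i=y_i]=[x_i\ge y_i]+[x_i\le y_i]-1$, and each comparison is a single threshold gate. This gives a $\THR\circ\THR$ circuit with $2\ell+1$ gates and $O(n)$ wires. The separation now follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusions}

The separation of $\THR\circ\MAJ$ from $\THR\circ\THR$ follows from Hall's theorem, one Fourier expansion and Markov's inequality. The argument loses little when the list is long. For $\ell\ge40m^3$ and $m\ge1+\log\ell$, Theorem~\ref{thm:sr} with $d=\lfloor m-\log\ell\rfloor$ and the representation \eqref{eq:upper} give
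\[
\frac{2^m}{8\ell}<sr(F_{\ell,m})\le1+\ell2^m .
\]

The proof of Lemma~\ref{lem:scale} may also be useful elsewhere. For example, it recovers Forster's bound \cite{Forster02} for square matrices with no loss in the constant. Let $\Pi$ be the orthogonal projection onto the column space of $B$, and let $\|M\|$ be the spectral norm of $M$. Then
\[
\|B\|_F^2\le\sum_{x,y}M_{xy}B_{xy}\le\|\Pi M\|_F\|B\|_F\le\sqrt r\,\|M\|\,\|B\|_F .
\]
Together with $\|B\|_F\ge N/\sqrt r$, this yields $sr(M)\ge N/\|M\|$.

\begin{thebibliography}{99}

\bibitem{Alon09}
N.~Alon. Perturbed identity matrices have high rank: proof and applications. \emph{Combinatorics, Probability and Computing}, 18:3--15, 2009.

\bibitem{AM05}
K.~Amano and A.~Maruoka. On the complexity of depth-2 circuits with threshold gates. In \emph{MFCS}, pages 107--118, 2005.

\bibitem{Beigel94}
R.~Beigel. Perceptrons, PP, and the polynomial hierarchy. \emph{Computational Complexity}, 4:339--349, 1994.

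\bibitem{BVW07}
H.~Buhrman, N.~Vereshchagin and R.~de Wolf. On computation and communication with small bias. In \emph{CCC}, 2007.

\bibitem{BJ26}
M.~Bun and M.~Juvekar. UPP$^{\mathrm{cc}}$ is not closed under intersection. arXiv:2610.37634, 2026.

\bibitem{CM17}
A.~Chattopadhyay and N.~S.~Mande. Weights at the bottom matter when the top is heavy. arXiv:1705.02397, 2017.

\bibitem{CM22}
A.~Chattopadhyay and N.~S.~Mande. A short list of Equalities induces large sign-rank. \emph{SIAM Journal on Computing}, 51(3):820--848, 2022.

\bibitem{Cheney66}
E.~W.~Cheney. \emph{Introduction to Approximation Theory}. McGraw-Hill, 1966.

\bibitem{Egervary31}
J.~Egerv\'ary. On combinatorial properties of matrices (in Hungarian). \emph{Matematikai \'es Fizikai Lapok}, 38:16--28, 1931.

\bibitem{Forster02}
J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{Journal of Computer and System Sciences}, 65(4):612--625, 2002.

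\bibitem{FKLMSS01}
J.~Forster, M.~Krause, S.~V.~Lokam, R.~Mubarakzjanov, N.~Schmitt and H.~U.~Simon. Relations between communication complexity, linear arrangements, and computational complexity. In \emph{FSTTCS}, 2001.

\bibitem{GHR92}
M.~Goldmann, J.~H{\aa}stad and A.~A.~Razborov. Majority gates vs.\ general weighted threshold gates. \emph{Computational Complexity}, 2:277--300, 1992.

\bibitem{Hall35}
P.~Hall. On representatives of subsets. \emph{Journal of the London Mathematical Society}, 10:26--30, 1935.

\bibitem{HP10}
K.~A.~Hansen and V.~V.~Podolskii. Exact threshold circuits. In \emph{CCC}, pages 270--279, 2010.

\bibitem{KP98}
M.~Krause and P.~Pudl\'ak. Computing Boolean functions by polynomials and threshold circuits. \emph{Computational Complexity}, 7(4):346--370, 1998.

\bibitem{NS94}
N.~Nisan and M.~Szegedy. On the degree of Boolean functions as real polynomials. \emph{Computational Complexity}, 4:301--313, 1994.

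\bibitem{ON96}
M.~Olschowka and A.~Neumaier. A new pivoting strategy for Gaussian elimination. \emph{Linear Algebra and its Applications}, 240:131--151, 1996.

\bibitem{RS10}
A.~A.~Razborov and A.~A.~Sherstov. The sign-rank of AC$^0$. \emph{SIAM Journal on Computing}, 39(5):1833--1855, 2010.

\bibitem{STT12}
R.~A.~Servedio, L.-Y.~Tan and J.~Thaler. Attribute-efficient learning and weight-degree tradeoffs for polynomial threshold functions. In \emph{COLT}, pages 14.1--14.19, 2012.

\bibitem{Tal13}
A.~Tal. Properties and applications of Boolean function composition. In \emph{ITCS}, 2013.

\end{thebibliography}

\end{document}
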